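\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Hbar}{\overline{\mathbb{H}}{}^{n}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gt}{\widetilde{\mathbf{G}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
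\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title[Growth and trace rings of quasi-arithmetic lattices]{Growth and trace rings of quasi-arithmetic lattices in $\PO(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the trace rings of the properly quasi-arithmetic lattices in $\PO(n,1)$ that arise from a given admissible quadratic form. For each such ring, the lattices of co-volume at most $v$ fall into at least $v^{cv}$ commensurability classes when $v$ is large. For $n\geq 4$ this is optimal up to the value of $c$. The same results hold for every admissible group whose arithmetic lattices are cubulated. In particular they hold for all admissible groups in dimension $3$, including those whose arithmetic manifolds contain no totally geodesic surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

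\subsection{Background and earlier work}\label{sec:background}

The theorems are stated in \S\ref{sec:results}, using the terminology of \S\ref{sec:defs}. We first describe what was known.

Vinberg \cite{Vin67} calls a lattice quasi-arithmetic if it lies virtually in the rational points of an admissible algebraic group, though perhaps not in the integral points. Thomson \cite{Tho16} proved that the manifolds with short systole of Agol \cite{Ago06} and Belolipetsky--Thomson \cite{BT11} (see also \cite{BHW11}) are quasi-arithmetic. He deduced that each admissible quadratic form gives infinitely many commensurability classes of properly quasi-arithmetic lattices. One may then ask which denominators can occur, how many classes there are, and whether a quadratic form is needed.

Denominators are recorded by Vinberg's trace ring \cite{Vin71}. Mila \cite{Mil18} realised every ring $\Z[1/d]$ using the standard Lorentzian form over $\Q$, and raised the problem of realising rings of $S$-integers over other fields. Later he found infinitely many classes with a common ambient group and trace ring, for that form and for certain forms over real quadratic fields \cite{Mil20}.

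For $n\geq 4$ there are at most $v^{bv}$ hyperbolic $n$-manifolds of volume at most $v$ \cite{BGLM02}. Improving an exponential bound of Raimbault \cite{Rai13}, Gelander and Levit \cite{GL14} showed that these manifolds fall into at least $v^{av}$ commensurability classes. Their examples are distinguished by means of pieces of \emph{non-commensurable} arithmetic manifolds, as in \cite{GPS87}. The presence of such pieces rules out quasi-arithmeticity \cite{Tho16}.

All of these constructions use totally geodesic hypersurfaces, and an arithmetic manifold contains one only if it comes from a quadratic form. This restriction is felt already in dimension $3$; compare \cite[Lemma~4.11]{Qui17}.

Here we cut a cover of an arithmetic manifold along two isometric hypersurfaces and re-glue it crosswise. No reflection is involved, so the hypersurfaces need not be totally geodesic. The operation is akin to mutation \cite{Rub87}, and the use of separability to embed the hypersurfaces follows \cite{Ago06,BHW11}. We take from \cite{GL14} the idea of gluing along Schreier graphs with one marked vertex, and from \cite{BT11} the use of Margulis' commensurator theorem. Since all our pieces come from one commensurability class, we need a new way of recognising the marked vertex. We arrange that any two of our lattices generate a non-discrete group, and show that few lattices in such a family can be commensurable.

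\subsection{Definitions and standard facts}\label{sec:defs}

Let $n\geq 2$ and $G=\Isom(\Hyp^n)=\PO(n,1)$. Commensurability is understood up to conjugation in $G$. The co-volume of a lattice $\Gamma$ is $\vol(\Gamma\backslash\Hyp^n)$.

\begin{definition}
Let $k$ be a number field with a distinguished archimedean place $\infty$. A connected, adjoint, absolutely simple $k$-group $\G$ is \emph{admissible} if $\G(k_\infty)^\circ\cong G^\circ$ and $\G$ is compact at all other archimedean places. We fix this isomorphism and write $\G(k)^+=\G(k)\cap G^\circ$. A lattice is \emph{quasi-arithmetic} if it has a finite-index subgroup in $\G(k)^+$ for some admissible $\G$. It is \emph{arithmetic} if it is commensurable with $\G(\Int_k)$ for some such $\G$. It is \emph{properly quasi-arithmetic} if it is quasi-arithmetic and not arithmetic.
\end{definition}

After restriction of scalars these are the definitions of \cite{Tho16}. If $n\neq 3$ then $k$ is totally real. If $n=3$ then $k$ has exactly one complex place and $\G=\mathbf{PGL}_1(B)$, where $B$ is a quaternion algebra over $k$ ramified at all real places \cite{MR03}.

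An \emph{admissible field-form pair} $(K,f)$ consists of a totally real field and a quadratic form of signature $(n,1)$ whose other conjugates are definite. It determines an admissible group with $\mathbf{Res}_{k/K}\G=\mathbf{PSO}_f$. Here $k=K$ if $n\neq3$, and $k=K(\sqrt{\det f})$ if $n=3$. Such a group is \emph{of the simplest type}. If $n$ is even, or if the arithmetic lattices of $\G$ are not co-compact, then $\G$ is of the simplest type (see \cite{BBKS}).

We call $\G$ \emph{cubulated} if it has a co-compact arithmetic lattice that acts properly and co-compactly on a CAT(0) cube complex. Closed hyperbolic $3$-manifold groups have such actions \cite{KM12,BW12}.

\subsubsection{Trace rings}
The \emph{trace ring} of a lattice $\Gamma<\G(k)^+$ is
\[ A(\Gamma)=\Int_k[\,\tr\Ad\gamma \mid \gamma\in\Gamma\,], \]
where $\Ad$ is the adjoint representation of $\G$. These traces generate the field $k$, since they are unbounded at $\infty$, bounded at the other archimedean places, and not all real when $n=3$. The field, the group $\G$ and the ring $A(\Gamma)$ are commensurability invariants \cite{Vin71}.

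As $\Gamma$ is finitely generated, $A(\Gamma)$ is the ring $\Int_S$ of $S$-integers for a finite set $S$ of primes of $k$. The lattice is arithmetic exactly when $S=\emptyset$. If $\G$ is anisotropic over $k_\pp$ then $\G(k_\pp)$ is compact, and so $\pp\notin S$. Thus the trace ring of a properly quasi-arithmetic lattice is $\Int_S$ for a set $S$ of the following kind.

\begin{definition}
A set $S$ of primes of $k$ is \emph{allowed} if it is finite and non-empty, and $\G$ is isotropic over $k_\pp$ for every $\pp\in S$.
\end{definition}

Let $\pi\colon\Gt\to\G$ be the simply connected cover. Fix a faithful $k$-representation of $\Gt$ and put $\Xi_S=\pi(\Gt(\Int_S))<\G(k)^+$. Elements of $\Xi_S$ have adjoint traces in $\Int_S$.

\subsubsection{Results used in the proofs}
\begin{enumerate}
\item[(F1)] If $\G$ is of the simplest type or cubulated, then every geometrically finite subgroup of an arithmetic lattice of $\G$ is an intersection of finite-index subgroups. See \cite{BHW11} for the first case and \cite{Ago13,HW08} for the second.
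\item[(F2)] If $S$ is allowed, then $\Gt(\Int_S)$ is dense in $\prod_{\pp\in S}\Gt(k_\pp)$, and $\Xi_S$ is dense in $G^\circ$. Both statements follow from strong approximation \cite[Theorem~7.12]{PR94}.
\item[(F3)] The commensurator in $G$ of a non-arithmetic lattice is a lattice \cite[(B), p.~298]{Mar91}.
\item[(F4)] There is an identity neighbourhood $\mathcal Z\subset G$ such that, for every discrete $L<G$, the set $L\cap\mathcal Z$ lies in a connected nilpotent Lie subgroup \cite[Theorem~8.16]{Rag72}.
\end{enumerate}

\subsection{Summary of results}\label{sec:results}

Let $C_{\G,S}(v)$ be the number of commensurability classes of torsion-free lattices $\Gamma<\G(k)^+$ with $A(\Gamma)=\Int_S$ and co-volume at most $v$.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $\G$ be an admissible group that is of the simplest type or cubulated. There is a constant $c>0$, depending only on $\G$, such that for every allowed set $S$ we have
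\[ C_{\G,S}(v)\geq v^{cv} \]
for all sufficiently large $v$. The classes counted can be represented by subgroups of $\Xi_S$ that all have the same co-volume.
\end{theorem}

The proof is in \S\ref{sec:count}. Quadratic forms in at least five variables are isotropic at every prime. Together with the upper bound of \cite{BGLM02}, this gives the following sharp form of Thomson's theorem.

\begin{corollary}
Let $n\geq 4$, let $(K,f)$ be any admissible field-form pair, and let $\G=\mathbf{PSO}_f$. There are $b,c>0$ such that, for every non-empty finite set $S$ of primes of $K$,
\[ v^{cv}\leq C_{\G,S}(v)\leq v^{bv} \]
for all sufficiently large $v$. The lower bound is attained by lattices in the image of $\mathbf{SO}_f(K)$.
\end{corollary}

In dimension $3$ the hypothesis of Theorem~\ref{thm:main} always holds.

\begin{corollary}
Let $k$ be a number field with exactly one complex place, let $B$ be a quaternion algebra over $k$ ramified at all real places, and let $S$ be a non-empty finite set of primes. There is a finite-volume hyperbolic $3$-manifold with invariant trace field $k$, invariant quaternion algebra $B$ and trace ring $\Int_S$ if and only if $B$ is unramified at every prime in $S$. In that case, for large $v$, such manifolds of volume at most $v$ fall into at least $v^{cv}$ commensurability classes, where $c=c(k,B)>0$.
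\end{corollary}

In dimension $2$ more is true, as we show in \S\ref{sec:two}.

\begin{theorem}\label{thm:two}
If $n=2$, then for every admissible $\G$ and every allowed $S$, the number $C_{\G,S}(v)$ is infinite for all sufficiently large $v$.
\end{theorem}

The admissible groups that we do not reach are discussed in \S\ref{sec:open}.

\section{Lattices containing prescribed elements}

From now on $\G$ is of the simplest type or cubulated. Fix a torsion-free finite-index subgroup $\Lambda$ of $\pi(\Gt(\Int_k))$. In the cubulated case we take it inside the lattice that acts on a cube complex. In this section $\Xi$ is any group with $\Lambda\leq\Xi\leq\G(k)^+$. Every element of $\Xi$ commensurates $\Lambda$.

Write $\Hbar=\Hyp^n\cup\partial\Hyp^n$. Half-spaces are taken to be closed in $\Hbar$, and $P^*$ denotes the half-space opposite to $P$.

\subsection{Walls and handles}

\begin{definition}
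A \emph{wall} consists of a geometrically finite group $Q<\Lambda$ and a connected, properly embedded, $Q$-invariant smooth hypersurface $W\subset\Hyp^n$ such that:
\begin{enumerate}
\item $Q$ preserves each of the two sides $W^+$ and $W^-$ of $W$;
\item either $Q\backslash W$ is compact, or else $n\geq3$, $W$ is a hyperplane and $Q\backslash W$ has finite volume;
\item there are half-spaces $P^+$ and $P^-$, on the sides $W^+$ and $W^-$ respectively, that miss the closure $\overline W\subset\Hbar$.
\end{enumerate}
As part of the data we fix $P^\pm$, and an arc $\omega\subset\Hyp^n$ from $P^+$ to $P^-$ that meets them only at its ends and crosses $W$ exactly once, transversely.
\end{definition}

By (2), the $\Lambda$-translates of $W$, indexed by $\Lambda/Q$, form a locally finite family, and the limit set of $Q$ is $\overline W\cap\partial\Hyp^n$. By (3), this limit set separates the sphere $\partial\Hyp^n$.

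\begin{lemma}
Walls exist.
\end{lemma}

\begin{proof}
If $n=2$, take a hyperbolic cyclic subgroup of $\Lambda$ and its axis. If $n\geq3$ and $\G$ comes from $(K,f)$, take a $K$-rational hyperplane and its side-preserving stabiliser in $\Lambda$, which acts on it with finite co-volume.

Now let $n\geq 3$ and let $\G$ be cubulated. The side-preserving stabiliser $Q$ of an essential hyperplane of the cube complex is a quasi-convex subgroup of codimension one \cite{Sag95,Sag97}. Thus $Q$ is convex co-compact and $Q\backslash\Hyp^n$ has at least two ends. If $\Omega$ is the domain of discontinuity of $Q$, then $Y=Q\backslash(\Hyp^n\cup\Omega)$ is a compact manifold with disconnected boundary.

Choose a boundary component $Y_0$. Attach to it finitely many disjoint arcs in $Y$, with both ends on $Y_0$, so that the union carries $\pi_1(Y)$. Let $F$ be the frontier of a smooth regular neighbourhood of this union. It is a copy of $Y_0$ with tubes attached. As $n\geq3$, it is connected and $\pi_1(F)\to\pi_1(Y)$ is onto. So its preimage $W\subset\Hyp^n$ is connected.

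The hypersurface $F$ separates $Y_0$ from the rest of $\partial Y$. Hence the two sides of $W$ are $Q$-invariant, and each accumulates at points of $\Omega$. Small half-spaces around two such points serve as $P^\pm$.
\end{proof}

\begin{definition}
A \emph{handle} $(W,Q,g)$ is a wall together with an element $g\in\Xi$ such that:
\begin{enumerate}
\item[(i)] the half-spaces $D=(P^+)^*$ and $D'=g(P^-)^*$ are disjoint;
\item[(ii)] $gQg^{-1}<\Lambda$;
\item[(iii)] the set $Z=P^+\cup\omega\cup P^-$ is disjoint from $qZ$ for all $q\in Q\setminus\{1\}$.
\end{enumerate}
Its \emph{support} is $D\cup D'$.
\end{definition}

Note that $\overline W\subset D$ and $g\overline W\subset D'$. Also $g$ maps $(P^-)^*$ into its own interior, so $g$ is loxodromic.

\emph{If \textup{(i)} holds, then \textup{(ii)} and \textup{(iii)} hold after replacing $Q$ by a finite-index subgroup.} For (ii), this is because $g$ commensurates $\Lambda$. For (iii), the compact set $Z$ misses the limit set of $Q$, so only finitely many elements of $Q$ have to be excluded, and $Q$ is residually finite.

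\begin{lemma}\label{lem:handles}
Let $g_0\in\Xi$, let $\Lambda_0\leq\Lambda$ have finite index, and let $V\subset\Hbar$ be an open set meeting $\partial\Hyp^n$. Then there is a handle $(W,Q,g)$ supported in $V$ with $g\in g_0\Lambda_0$. We may take $W$ to be a $\Lambda$-translate of any given wall.
\end{lemma}

\begin{proof}
The fixed-point pairs of loxodromic elements of $\Lambda_0$ are dense in $\partial\Hyp^n\times\partial\Hyp^n$. So any half-space can be moved by $\Lambda_0$ into any open set meeting $\partial\Hyp^n$. Choose disjoint open sets $V',V''\subset V$ meeting $\partial\Hyp^n$. Translate the wall so that $(P^+)^*\subset V'$. Then choose $\lambda\in\Lambda_0$ with $\lambda(P^-)^*\subset g_0^{-1}V''$. The element $g=g_0\lambda$ satisfies (i), and it remains to shrink $Q$.
\end{proof}

\subsection{Constructing the manifolds}

We first record the usual fact that gluing preserves completeness.

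\begin{lemma}\label{lem:complete}
Let $Y$ be a complete hyperbolic $n$-manifold of finite volume, possibly disconnected. Cut it along finitely many disjoint, properly embedded, two-sided hypersurfaces. Assume that each of them is compact, or else that it is totally geodesic of finite volume and $n\geq3$. Glue the boundary components in pairs, by isometries across which the hyperbolic structure extends. Then the resulting manifold is complete.
\end{lemma}

\begin{proof}
Only the cusps met by the hypersurfaces need attention, so let $n\geq 3$. Deep in such a cusp the hypersurfaces are vertical. They cut the flat cross-section into interval bundles, each having either one boundary component or two isometric ones. The $(n-2)$-volume of these boundary components decreases strictly to zero as one goes out along the cusp. Truncate each piece of each cusp at the height where this volume equals a common small $\varepsilon$.

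The gluing maps preserve cusps, horospherical cross-sections and their volumes, so the truncations match. The new manifold is therefore a compact manifold with closed horospherical boundary, with cusps attached.
\end{proof}

A \emph{$\Xi$-manifold} is a hyperbolic manifold with an atlas whose transition maps are locally given by elements of $\Xi$. Suppose it is connected and complete. Then a chart $\phi$ at a base point identifies it with $\Gamma\backslash\Hyp^n$, where $\Gamma\leq\Xi$ is the holonomy group. A loop has holonomy $h$ if $\phi$ continues along it to $h\phi$.

\begin{proposition}\label{prop:closing}
Let $(W_i,Q_i,g_i)$, $1\leq i\leq r$, be handles with pairwise disjoint supports, and let $y_i$ be the point $\omega_i\cap W_i$. There is a connected complete $\Xi$-manifold $X$ of finite volume, with a chart $\phi$ at a base point, disjoint properly embedded hypersurfaces $F_1,\dots,F_r$, and based loops $c_1,\dots,c_r$, such that:
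\begin{enumerate}
\item[(a)] a neighbourhood of $F_i$ is identified, as a $\Xi$-manifold, with a neighbourhood of $Q_i\backslash W_i$ in $Q_i\backslash\Hyp^n$;
\item[(b)] $c_i$ meets $F_1\cup\dots\cup F_r$ only at the image of $y_i$ in $F_i$, where it crosses from the positive side to the negative side;
\item[(c)] if $\psi_i$ is the chart given by \textup{(a)} that sends this point to $y_i$, then $\phi$ continues along the first half of $c_i$ to $\psi_i$, and $\psi_i$ continues along the second half to $g_i^{-1}\phi$.
\end{enumerate}
In particular, the holonomy group of $X$ is a lattice in $G$, contained in $\Xi$, which contains every $Q_i$ and every $g_i$.
\end{proposition}

\begin{proof}
For $1\leq i\leq r$ put
\[ W_{r+i}=g_iW_i,\quad Q_{r+i}=g_iQ_ig_i^{-1},\quad Z_{r+i}=g_iZ_i,\quad D_{r+i}=D_i'. \]
The $2r$ half-spaces $D_j$ are pairwise disjoint, and $W_j\subset D_j$ and $D_j^*\subset Z_j$. Choose a point $o\in\Hyp^n$ outside all of them.

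For $i\leq r$, let $\eta_i$ be the geodesic segment from $o$ to the end of $\omega_i$ on $\partial D_i$, followed by the part of $\omega_i$ leading to $y_i$. Define $\eta_{r+i}$ in the same way using $g_i\omega_i$; it arrives at $g_iy_i$ from the side $g_iW_i^-$. Each $\eta_j$ lies in $Z_j$, misses $D_l$ for $l\neq j$, and meets $W_j$ only at its end.

\begin{claim}
The group $\Delta=\langle Q_1,\dots,Q_{2r}\rangle<\Lambda$ is geometrically finite, and for $\delta\in\Delta$,
\begin{equation}\label{eq:disjoint}
\delta W_j\cap(W_l\cup\eta_l)\neq\emptyset\quad\Longrightarrow\quad j=l\ \text{ and }\ \delta\in Q_j .
\end{equation}
\end{claim}

\begin{proof}[Proof of claim]
By (iii), every non-trivial element of $Q_m$ maps $D_m^*$ into $D_m\setminus Z_m$. By Klein's combination theorem, $\Delta$ is the free product of the $Q_m$. Its Kleinian manifold (the quotient of $\Hyp^n$ together with the domain of discontinuity) is obtained as follows. Remove the embedded half-space $D_m^*$ from the Kleinian manifold of each $Q_m$, and attach what is left to the compact set $\bigcap_m D_m^*$. The result is compact apart from the cusps of the $Q_m$, so $\Delta$ is geometrically finite \cite{Bow93}.

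To prove \eqref{eq:disjoint}, write $\delta$ as a reduced word. We may delete its last letter if that lies in $Q_j$. If the word is now empty, the conclusion is clear. Otherwise $\delta=q\delta'$, where the first letter $q$ lies in some $Q_m$. By induction on length, $\delta'D_j$ lies in some $D_{m'}$ with $m'\neq m$, and $\delta D_j\subset D_m\setminus Z_m$. The second inclusion shows that $\delta W_j$ misses every $\eta_l$, and every $W_l$ with $l\neq m$. The first shows that $\delta W_j\cap W_m=q(\delta'W_j\cap W_m)$ is empty as well.
\end{proof}

Next, the elements $\lambda\in\Lambda$ with $\lambda W_j\cap(W_l\cup\eta_l)\neq\emptyset$ lie in finitely many double cosets $Q_l\lambda Q_j$. Local finiteness gives this for intersections with $\eta_l$. It also gives it for intersections with $W_l$ if either wall has compact quotient.

Otherwise both walls are hyperplanes. Choose a $\Lambda$-invariant family of disjoint open horoballs at the parabolic points, so small that each of the two hyperplanes enters only horoballs centred on its own boundary. If $\lambda W_j$ and $W_l$ meet inside a horoball, then both pass through its centre, so they also meet on its horosphere. Thus every intersection is witnessed on the part of $W_l$ outside the horoballs. As $Q_l$ acts co-compactly on that part, local finiteness applies again.

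Choose representatives of these double cosets, for all $j$ and $l$. By (F1) there is a finite-index subgroup $\Lambda_1\leq\Lambda$ that contains $\Delta$ and excludes every representative not in $\Delta$. Since $\Lambda_1$ contains all the $Q_j$, it excludes the corresponding double cosets entirely. Hence \eqref{eq:disjoint} holds for all $\delta\in\Lambda_1$.

It follows that the $\Sigma_j=Q_j\backslash W_j$ are disjoint, properly embedded, two-sided hypersurfaces in $M=\Lambda_1\backslash\Hyp^n$. The image of each $\eta_j$ meets their union only at its end. By (ii), $g_i$ induces an isomorphism of $\Xi$-manifolds from a neighbourhood of $\Sigma_i$ to a neighbourhood of $\Sigma_{r+i}$. We use it to label the sides of $\Sigma_{r+i}$.

Cut $M$ along all the $\Sigma_j$. Using $g_i$, glue the positive side of $\Sigma_i$ to the negative side of $\Sigma_{r+i}$, and call the seam $F_i$. Likewise glue the negative side of $\Sigma_i$ to the positive side of $\Sigma_{r+i}$. The result is a $\Xi$-manifold of finite volume, and it is complete by Lemma~\ref{lem:complete}.

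Let $X$ be the component containing the image of $o$, and let $\phi$ be the chart sending that point to $o$. Let $c_i$ be the image of $\eta_i$ followed by the reverse of the image of $\eta_{r+i}$. This loop develops to $\eta_i$ followed by the reverse of $g_i^{-1}\eta_{r+i}$, and (a)--(c) follow. Finally, $W_i$ is connected. So every element of $Q_i$ is the holonomy of a loop that follows the first half of $c_i$, runs around in $F_i$, and returns the same way.
\end{proof}

\section{Manifolds modelled on Schreier graphs}

\subsection{A criterion for non-commensurability}

\begin{lemma}\label{lem:criterion}
Let $H<G^\circ$ be Zariski dense in the real algebraic sense. There are an identity neighbourhood $U\subset G$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] Every discrete subgroup $L<G$ containing $H$ satisfies $L\cap U=\{1\}$.
\item[(b)] Consider a family of non-arithmetic lattices of co-volume at most $v$, all containing $H$, no two of which generate a discrete group. Then each commensurability class contains at most $Cv$ members of the family.
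\end{enumerate}
\end{lemma}

\begin{proof}
The real Lie algebra $\mathfrak g=\mathfrak{so}(n,1)$ is simple, so $H$ acts on it irreducibly. Choose a finite set $T\subset H$ whose image in $\operatorname{End}(\mathfrak g)$ has the same linear span as that of $H$. Then $\Ad(T)\xi$ spans $\mathfrak g$ for every non-zero $\xi\in\mathfrak g$. In particular the centraliser of $T$ is discrete.

(a) Suppose that $\exp\xi\in L$, where $\xi\neq0$ is small in terms of $T$. The elements $\exp(\Ad(h)\xi)$, $h\in T$, lie in $L\cap\mathcal Z$. By (F4) and Lie's theorem, their images under $\Ad$ are simultaneously triangularisable over $\mathbb C$. So are the logarithms $\ad(\Ad(h)\xi)$ of these images. Then $\mathfrak g$ is solvable, which is false.

(b) Choose an identity neighbourhood $U_1$ that meets the centraliser of $T$ only in $1$, and such that $h^{-1}whw^{-1}\in U$ for all $h\in T$ and $w\in U_1$. Choose an open identity neighbourhood $U_2$ with $U_2U_2^{-1}\subset U_1$.

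Let $\Gamma_1,\dots,\Gamma_m$ be commensurable members of the family. By (F3), their commensurators $L_1,\dots,L_m$ are conjugates $L_i=x_i^{-1}Lx_i$ of one lattice $L$, of co-volume at most $v$. They contain $H$. They are pairwise distinct, since no two of the $\Gamma_i$ lie in a common discrete group.

Suppose that $\ell x_iu=x_ju'$ with $\ell\in L$ and $u,u'\in U_2$, and put $w=uu'^{-1}\in U_1$. Then $L_j=w^{-1}L_iw$, so $L_i$ contains both $H$ and $wHw^{-1}$. For $h\in T$ the element $h^{-1}whw^{-1}$ lies in $L_i\cap U$, and is trivial by (a). Hence $w=1$. It follows that $u=u'$, $i=j$ and $\ell=1$.

Thus the sets $x_iU_2$ embed disjointly in $L\backslash G$. For a suitably normalised Haar measure $\mu$ we obtain $m\,\mu(U_2)\leq v$.
\end{proof}

\subsection{Constructing and counting the lattices}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build two blocks, the first of which does not depend on $S$.

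\smallskip
\emph{The unmarked block.} Choose disjoint open sets $V_1,\dots,V_4\subset\Hbar$ meeting $\partial\Hyp^n$. By Lemma~\ref{lem:handles} there are handles
\[ (W_a,Q_a,a),\qquad (W_b,Q_b,b),\qquad (W_t,Q_t,t) \]
supported in $V_1,V_2,V_3$ respectively, with $a,b,t\in\Lambda$. Let $X_0$ be the manifold that Proposition~\ref{prop:closing} gives for these handles and $\Xi=\Lambda$. Put $v_0=\vol X_0$.

Let $H=\langle Q_a,Q_b\rangle$. The limit sets of $Q_a$ and $Q_b$ are disjoint, and each separates $\partial\Hyp^n$. A proper closed subset of a round hypersphere does not separate, so the limit set of $H$ lies in no round hypersphere. Hence the discrete group $H$ is non-elementary and preserves no proper totally geodesic subspace. It is therefore Zariski dense (see \cite{Gre62}). Let $U$ and $C$ be as in Lemma~\ref{lem:criterion}.

\smallskip
\emph{The marked block.} Let $S$ be allowed, and take $\Xi=\Xi_S$. By (F2) there are elements $t'\in\Xi_S\setminus\{t\}$ arbitrarily close to $t$. Condition (i) and the condition that the support lie in $V_3$ are open. So, after shrinking $Q_t$, we obtain a handle $(W_t,Q_{t'},t')$ supported in $V_3$ with
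\begin{equation}\label{eq:marker}
t^{-1}t'\in U\setminus\{1\}.
\end{equation}

For $\pp\in S$, the group $\Gt(k_\pp)$ contains a non-trivial split torus, on which the adjoint trace is unbounded. So the inequalities
\begin{equation}\label{eq:trace}
\lvert\tr\Ad g\rvert_\pp>1\qquad(\pp\in S)
\end{equation}
define a non-empty open subset of $\prod_{\pp\in S}\Gt(k_\pp)$. By (F2) this set contains an element of $\Gt(\Int_S)$. Being open, it contains the coset of that element modulo some congruence subgroup of $\Gt(\Int_k)$. Lemma~\ref{lem:handles} now gives a handle $(W_g,Q_g,g)$ supported in $V_4$, where $g\in\Xi_S$ satisfies \eqref{eq:trace}.

Let $X_S$ be the manifold that Proposition~\ref{prop:closing} gives for the handles of $a$, $b$, $t'$ and $g$. The handles of $a$ and $b$ are the same ones that were used for $X_0$.

\smallskip
\emph{Gluing.} Fix $N\geq2$. Let $B_1$ be $X_S$ cut along $F_a\cup F_b$, and let $B_2,\dots,B_N$ be copies of $X_0$ cut along $F_a\cup F_b$. Each block is connected, because the halves of $c_a$ and $c_b$ join its base point to its four boundary components. Write $\phi_i$ for the base chart of $B_i$. By Proposition~\ref{prop:closing}, the holonomy group of $(B_1,\phi_1)$ contains $H$, $t'$ and $g$. For $i\neq1$, that of $(B_i,\phi_i)$ contains $H$ and $t$.

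Given a permutation $\sigma$ of $\{1,\dots,N\}$, glue the blocks as follows, using the identifications in Proposition~\ref{prop:closing}(a):
\begin{itemize}
\item the positive side of $F_a$ in $B_i$ to the negative side of $F_a$ in $B_{i+1}$, with indices modulo $N$;
\item the positive side of $F_b$ in $B_i$ to the negative side of $F_b$ in $B_{\sigma(i)}$.
\end{itemize}
By Lemma~\ref{lem:complete} the result is a connected complete $\Xi_S$-manifold $X_\sigma$, of volume
\[ v_N=\vol X_S+(N-1)v_0 . \]
Its holonomy group with respect to $\phi_1$ is a torsion-free lattice $\Gamma_\sigma<\Xi_S$ containing $H$ and $g$. By \eqref{eq:trace} we have $A(\Gamma_\sigma)=\Int_S$. In particular $\Gamma_\sigma$ is not arithmetic.

\begin{claim}
If $\sigma\neq\tau$, then $\langle\Gamma_\sigma,\Gamma_\tau\rangle$ is not discrete.
\end{claim}

\begin{proof}[Proof of claim]
In $X_\sigma$, the first half of $c_a$ in $B_i$ followed by the second half of $c_a$ in $B_{i+1}$ is a path between base points. By Proposition~\ref{prop:closing}(c), the chart $\phi_i$ continues along it to $a^{-1}\phi_{i+1}$. Similarly there is a $b$-path along which $\phi_i$ continues to $b^{-1}\phi_{\sigma(i)}$.

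Choose $i$ with $\sigma(i)\neq\tau(i)$. Starting in $B_1$, follow $i-1$ of the $a$-paths, then one $b$-path, and then $\sigma(i)-1$ of the $a$-paths backwards. In $X_\sigma$ this route ends in $B_1$. In $X_\tau$ it ends in a block $B_j$ with $j\neq1$. In both manifolds $\phi_1$ continues to $w$ times the base chart of the final block, for the same element
\[ w=a^{1-i}\,b^{-1}a^{\sigma(i)-1}. \]
Hence $w^{-1}\Gamma_\sigma w$ contains $t'$, while $w^{-1}\Gamma_\tau w$ contains $H$ and $t$. The group they generate is not discrete, by \eqref{eq:marker} and Lemma~\ref{lem:criterion}(a).
\end{proof}

By Lemma~\ref{lem:criterion}(b), the $N!$ lattices $\Gamma_\sigma$ fall into at least $N!/(Cv_N)$ commensurability classes. If $v_N\leq v<v_{N+1}$, then Stirling's formula gives
\[ \log\frac{N!}{Cv_N}=\Bigl(\frac1{v_0}+o(1)\Bigr)\,v\log v\qquad(v\to\infty). \]
So the theorem holds with any $c<1/v_0$, and $v_0$ does not depend on $S$.
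\end{proof}

\subsection{Surfaces}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $\G$ is of the simplest type. Fix $\pp\in S$, so that $\Gt(k_\pp)\cong\mathrm{SL}_2(k_\pp)$. The elements with two distinct eigenvalues in $k_\pp$ form an open set that accumulates at the identity. By strong approximation, the image of this set contains a coset in $\Lambda$ of a finite-index subgroup of $\Lambda$. By Lemma~\ref{lem:handles}, that coset contains a hyperbolic element $\lambda$.

The maximal torus $\mathbf T<\Gt$ through a lift of $\lambda$ splits over $k_\pp$, and $\mathbf T(\Int_k)$ is infinite. By Dirichlet's theorem for tori \cite[Theorem~5.12]{PR94}, the group $\mathbf T(\Int_S)$ has rank at least $2$. So the translations along the axis of $\lambda$ that lie in $\Xi_S$ form a non-discrete group.

Choose the handles of $a$, $b$, $t$ and $g$ as in \S\ref{sec:count}, with $W_t$ a $\Lambda$-translate of this axis. Let $X$ be the surface that Proposition~\ref{prop:closing} gives for these four handles. For a translation $z\in\Xi_S$ along $W_t$, cut $X$ along the closed geodesic $F_t$ and re-glue with the twist $z$. This gives a complete $\Xi_S$-surface of the same area. With the appropriate convention for the direction of the twist, its holonomy group $\Gamma_z$ contains $H$, $g$ and $zt^{-1}$. Thus $A(\Gamma_z)=\Int_S$.

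Let $z$ range over an infinite set so close to the identity that all quotients $z'z^{-1}$ lie in $U$. By Lemma~\ref{lem:criterion}(a), no two of the $\Gamma_z$ generate a discrete group. By Lemma~\ref{lem:criterion}(b), they fall into infinitely many commensurability classes.
\end{proof}

\subsection{The remaining admissible groups}\label{sec:open}

One would like Theorem~\ref{thm:main} to hold for every admissible group, and we have not proved this. The groups left over are those of quaternionic type in odd dimensions $n\geq5$ and those of trialitarian type in dimension $7$. Their arithmetic lattices are co-compact.

Wise has conjectured that all co-compact real hyperbolic lattices are cubulated \cite{Wis14}; see \cite{Bog26} for the present status. His conjecture would make the hypothesis of Theorem~\ref{thm:main} automatic. For an arithmetic lattice, a single quasi-convex subgroup of codimension one already gives a cubulation \cite[Theorem~4.1]{BW12}. So for these groups our hypothesis is equivalent to the existence of one wall.

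We also do not know whether an upper bound of the form $C_{\G,S}(v)\leq v^{bv}$ holds when $n=3$.

\end{document}
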